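\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\io}{\int_\Omega}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{\large\bf Global boundedness and asymptotic profile of a three-dimensional chemotaxis--(Navier--)Stokes system with singular sensitivity and logistic source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the system
\[
\left\{\begin{array}{l}
n_t+u\cdot\nabla n=\Delta n-\chi\nabla\cdot\left(\frac nc\nabla c\right)+rn-\mu n^2,\\
c_t+u\cdot\nabla c=\Delta c-nc,\\
u_t+\kappa(u\cdot\nabla)u=\Delta u+\nabla P+n\nabla\phi,\qquad \nabla\cdot u=0
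\end{array}\right.
\]
in a smooth bounded domain $\Omega\subset\mathbb R^N$, for arbitrary $\chi>0$, $r\in\mathbb R$ and large initial data. We find a number $\mu_N$, depending on the dimension alone, such that $\mu\ge\mu_N(1+\chi)$ implies the existence of global bounded classical solutions. This holds for $N=3$ with Stokes flow, for $N=2$ with Navier--Stokes flow, and for every $N\ge2$ without fluid. The main step is a Harnack inequality $\max c\le C\min c$ for the signal. All these solutions become spatially homogeneous at an exponential rate, with no restriction on $r$ or $\phi$, and we determine the leading-order behavior of $n$ and $c$. For the three-dimensional Navier--Stokes coupling we construct global generalized solutions which are classical outside a compact null set of times and have the same asymptotic profile.
\end{abstract}

\noindent{\bf\em Keywords:} Chemotaxis, Navier--Stokes, singular sensitivity, Harnack inequality, boundedness, asymptotic profile.

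\noindent{\bf\em AMS Classification:} 35K55, 35B40, 35B45, 35Q30, 35Q92, 92C17.

\section{Introduction}

To explain the traveling bands formed by E.~coli, Keller and Segel (\cite{KS}) proposed a model in which bacteria consume a nutrient and, following the Weber--Fechner law, climb the gradient of its logarithm. When the bacteria swim in a liquid, transport and buoyancy have to be taken into account as well (\cite{Tuval}). Including population growth, one arrives at
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
n_t+u\cdot\nabla n=\Delta n-\chi\nabla\cdot\left(\dfrac nc\nabla c\right)+f(n), & x\in\Omega,\ t>0,\\
c_t+u\cdot\nabla c=\Delta c-nc, & x\in\Omega,\ t>0,\\
u_t+\kappa(u\cdot\nabla)u=\Delta u+\nabla P+n\nabla\phi,\quad\nabla\cdot u=0, & x\in\Omega,\ t>0.
\end{array}\right.
\end{equation}
Here $n$ is the cell density, $c$ the nutrient concentration, $u$ the fluid velocity, $P$ the pressure and $\phi$ a given potential. The value $\kappa=1$ gives the Navier--Stokes equations and $\kappa=0$ the Stokes equations. The standard source is $f(n)=rn-\mu n^2$.

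The main difficulty is already present in the fluid-free system
\begin{equation}\label{free}
n_t=\Delta n-\chi\nabla\cdot\Big(\frac nc\nabla c\Big)+f(n),\qquad c_t=\Delta c-nc .
\end{equation}
Consumption drives $c$ toward the singularity of the sensitivity, and the usual lower bounds for $c$ presuppose upper bounds for $n$. For $f\equiv0$, large-data generalized solutions were constructed in the plane (\cite{W16}) and, under radial symmetry, in higher dimensions (\cite{W18}); see the survey \cite{LW}.

More is known for related systems with constant sensitivity. If the signal is produced by the cells, strong logistic damping yields boundedness in every dimension (\cite{W10}). The same is true if it is consumed, with a threshold for $\mu$ that depends on the size of the initial signal (\cite{LWang}). Recently Shi, Wang and Yang (\cite{SWY1,SWY2}) proved global regularity in the latter case without any damping. These results do not cover the sensitivity $\chi/c$, for which the problem is invariant under multiplication of $c$ by constants, so that smallness of the signal is of no help.

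For \eqref{free} with $f(n)=rn-\mu n^k$, Zhao and Zheng (\cite{ZZ}) obtained global classical solutions if $k>1+\frac N2$. For $k=2$, Lankeit and Lankeit (\cite{LL1}) obtained them if $\chi<\sqrt{2/N}$ and $\mu>\frac{N-2}N$, and proved boundedness for $N=1$. For arbitrary $\chi,\mu>0$ they constructed generalized solutions (\cite{LL2}). Boundedness and convergence for large $\mu$ were then shown for $N=2$ (\cite{WW}). For $N\ge3$ and $k=2$ we know of no large-data boundedness result. Nor do we know of a large-data classical existence result with $\chi\ge\sqrt{2/N}$, however large $\mu$ is. This range includes the prototypical value $\chi=1$.

The large-data theory of \eqref{sys} has likewise been two-dimensional (\cite{Black,Liu,PWY}). The closest work is that of Pang, Wang and Yin (\cite{PWY}). For $N=2$ and $\chi<1$ they proved boundedness and stabilization when $\mu$ exceeds a threshold depending on $\Omega$, $\chi$ and $r$. They left open how large $\mu/r$ has to be, and whether richer large time behavior is possible in three dimensions.

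We answer both questions for strong damping. Throughout, $\Omega\subset\mathbb R^N$ is a smooth bounded domain, not necessarily convex, $\chi>0$ and $\phi\in W^{2,\infty}(\Omega)$. We impose
\begin{equation}\label{bc}
\partial_\nu n=\partial_\nu c=0,\quad u=0\quad\hbox{on }\partial\Omega,\qquad (n,c,u)(\cdot,0)=(n_0,c_0,u_0),
\end{equation}
where, with $A$ the Stokes operator in $L^2_\sigma(\Omega)$,
\begin{equation}\label{data}
0\le n_0\in C^0(\bar\Omega),\ n_0\not\equiv0,\qquad c_0\in W^{1,\infty}(\Omega),\ c_0>0\hbox{ in }\bar\Omega,\qquad u_0\in D(A).
\end{equation}
We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$ and $\overline\varphi=\frac1{|\Omega|}\io\varphi$.

\begin{theorem}\label{T1}
For each $N\ge2$ there is $\mu_N\ge1$, depending only on $N$, with the following property. Let $f\in C^1([0,\infty))$ satisfy $f(0)=0$ and
\begin{equation}\label{f}
f(s)\le rs-\mu s^2\quad(s\ge0)\qquad\hbox{with some }r\in\mathbb R\hbox{ and }\mu\ge\mu_N(1+\chi).
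\end{equation}
Consider one of the following settings:

{\rm(I)} \eqref{sys} with $N=3$ and $\kappa=0$;

{\rm(II)} \eqref{sys} with $N=2$ and $\kappa\in\{0,1\}$;

{\rm(III)} \eqref{free} with any $N\ge2$, in which case we put $u\equiv0$.

\noindent Then for all data satisfying \eqref{data} there is a global classical solution fulfilling \eqref{bc}, and there is $C>0$ such that for all $t\ge1$
\begin{equation}\label{bound}
\|n(\cdot,t)\|_\infty+\Big\|\frac{\nabla c}c(\cdot,t)\Big\|_\infty+\|u(\cdot,t)\|_\infty\le C,\qquad
\max_{\bar\Omega}c(\cdot,t)\le C\min_{\bar\Omega}c(\cdot,t).
\end{equation}
Moreover, $n$, $\nabla c/c$ and $u$ are uniformly H\"older continuous in $\bar\Omega\times[1,\infty)$. In case {\rm(III)}, $C$ does not depend on the initial data.
\end{theorem}

Since $r$ is arbitrary in \eqref{f}, the theorem also covers $f(n)=rn-\mu n^k$ for all $k>2$ and all $\mu,\chi>0$. Thus the condition $k>1+\frac N2$ of \cite{ZZ} can be replaced by $k>2$ in every dimension.

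The proof starts from integrals of $c\,(|\nabla\ln c|^2+\frac n{1+\chi})^N$. These combine two devices of Winkler: the coupling of density and signal gradient in \cite{W10}, and the weighted gradient functionals in \cite{W22}. Such integrals say nothing where $c$ is small. The new point is to insert a backward heat kernel $G$, to divide by $\io cG$, and to follow at the same time the R\'enyi entropy
\[
R=\ln\frac{\io c^2G}{(\io cG)^2}.
\]
On the one hand, $R$ controls the errors caused by $G$, so that the damping makes the relative loss of $\io cG$ small at each scale. On the other hand, if this loss is small, a logarithmic Sobolev inequality brings $R$ down to a level depending only on $N$. Hence $c$ can vanish at most to a very low order, whereas the weighted gradient bound allows only zeros of high order. This yields the Harnack inequality in \eqref{bound}.

Our second result shows that stabilization requires no lower bound on $\mu/r$.

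\begin{theorem}\label{T2}
Let $f(n)=rn-\mu n^2$ with $r\in\mathbb R$ and $\mu\ge1+\chi$. Let $(n,c,u)$ be a classical solution of \eqref{sys}, or of \eqref{free} with $u\equiv0$, for $t\ge T$, under the boundary conditions in \eqref{bc}. Suppose that $n,c>0$, and that $n$, $\nabla c/c$ and $u$ are bounded and uniformly H\"older continuous in $\bar\Omega\times[T,\infty)$. Then there are $\delta>0$ and $c_\infty>0$ such that
\begin{equation}\label{hom}
\Big\|\frac n{\overline n}-1\Big\|_\infty+\Big\|\frac{\nabla c}c\Big\|_\infty+\|u\|_\infty=O(e^{-\delta t})\qquad\hbox{as }t\to\infty,
\end{equation}
and, uniformly in $\Omega$,
\[
\begin{array}{lll}
n=\frac r\mu+O(e^{-\delta t}), & c=e^{-rt/\mu}\big(c_\infty+O(e^{-\delta t})\big) & \hbox{if }r>0,\\[1mm]
n=\frac1{\mu t}+O(t^{-2}), & c=t^{-1/\mu}\big(c_\infty+O(t^{-1})\big) & \hbox{if }r=0,\\[1mm]
n=e^{rt}\big(n_\infty+O(e^{-\delta t})\big),\quad & c=c_\infty+O(e^{-\delta t}) & \hbox{if }r<0,
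\end{array}
\]
where $n_\infty>0$. In particular, for this $f$ the conclusions hold for every solution from Theorem \ref{T1}.
\end{theorem}

Here the key observation is that $e^{rt}c^\mu/n$ is a first integral of the kinetics, and that the integral of a suitable power of it is a Lyapunov functional for the full system when $\mu\ge1+\chi$. Products of powers of $n$ and $c$, with other exponents, were used for existence purposes in \cite{LL1}. Unlike the conditional energy in \cite{PWY}, our functional decreases regardless of its size and of the flow.

For $N=3$ and $\kappa=1$, the system \eqref{sys} contains the three-dimensional Navier--Stokes equations, and we do not claim regularity at all times. However, our estimates for $n$ and $\nabla c/c$ depend on the solution only through $u$. This leads to an analogue of Leray's structure theorem. For constant sensitivity and $f\equiv0$ such a theorem is due to Winkler (\cite{W23}).

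\begin{theorem}\label{T3}
Let $N=3$, $\kappa=1$ and $f(n)=rn-\mu n^2$ with $r\in\mathbb R$ and $\mu\ge\mu_3(1+\chi)$. Assume \eqref{data} and $n_0>0$ in $\bar\Omega$. Then \eqref{sys}, \eqref{bc} has a global generalized solution in the sense of Definition \ref{def}. There is a compact null set $\Sigma\subset(0,\infty)$ such that this solution is classical, with $n,c>0$, in $\bar\Omega\times((0,\infty)\setminus\Sigma)$. It satisfies all conclusions of Theorem \ref{T2}.
\end{theorem}

The constant $\mu_N$ produced by our proof is large, and we have not tried to optimize it. We do not decide whether blow-up can occur for $N\ge3$ and small $\mu$.

\section{Preliminaries}

To prepare for Theorem \ref{T3}, we write the convective term as $(Su\cdot\nabla)u$, where either $S=\kappa\,{\rm id}$ or $S=(1+\varepsilon A)^{-1}$ with $\varepsilon\in(0,1)$. We refer to the latter choice, with $N=3$, as setting (IV). All these operators are contractions on each $D(A^s)$, $s\ge0$. With
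\[
w:=-\ln c,
\]
the system reads
\begin{equation}\label{w}
\left\{\begin{array}{l}
n_t+u\cdot\nabla n=\Delta n+\chi\nabla\cdot(n\nabla w)+f(n),\\
w_t+u\cdot\nabla w=\Delta w-|\nabla w|^2+n,\\
u_t+(Su\cdot\nabla)u=\Delta u+\nabla P+n\nabla\phi,\qquad\nabla\cdot u=0 .
\end{array}\right.
\end{equation}
In setting (III) the last line and all statements about $u$ are omitted.

The local theory is standard; see \cite[Lemma 2.1]{W12}, and \cite{LL1,Black} for the singular sensitivity. There is a classical solution on a maximal interval $(0,T_{\max})$, continuous up to $t=0$. It satisfies $n,c>0$ for $t>0$, and $\|c(\cdot,t)\|_\infty$ is nonincreasing. If $T_{\max}<\infty$, then
\begin{equation}\label{ext}
\limsup_{t\nearrow T_{\max}}\big(\|n\|_\infty+\|c\|_{W^{1,2N}(\Omega)}+\|A^{7/8}u\|_2\big)=\infty .
\end{equation}
The singularity does not enter \eqref{ext}, because an upper bound for $n$ gives a positive lower bound for $c$ on bounded time intervals. By Schauder theory, $\nabla c\in C^{2,1}(\bar\Omega\times(0,T_{\max}))$.

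\begin{lemma}\label{fluid}
Let $f(s)\le rs-\mu s^2$ with $\mu>0$, and put $\Phi(t):=\|n-\overline n\|_2^2$. Then $\io n$ and the integrals of $\io n^2$ over time intervals of length at most one are bounded. Moreover,
\begin{align}
\frac d{dt}\|u\|_2^2+\|\nabla u\|_2^2&\le C\Phi,\label{u0}\\
\frac d{dt}\|\nabla u\|_2^2+\frac12\|Au\|_2^2&\le C\|\nabla u\|_2^6+C\Phi.\label{u1}
\end{align}
These estimates are uniform in $\varepsilon$. In settings {\rm(I), (II)}, and {\rm(IV)} with fixed $\varepsilon$, the norm $\|\nabla u\|_2$ and the integrals of $\|Au\|_2^2$ over intervals of length at most one are bounded on $(0,T_{\max})$.
\end{lemma}

\begin{proof}
The first claim follows from $\frac d{dt}\io n\le r\io n-\mu\io n^2$. The gradient $\overline n\nabla\phi$ can be absorbed in the pressure. Testing by $u$ then gives \eqref{u0}, and testing by $Au$ gives
\[
\frac d{dt}\|\nabla u\|_2^2+\|Au\|_2^2\le2\|Su\|_\infty^2\|\nabla u\|_2^2+C\Phi .
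\]
Now \eqref{u1} follows from Agmon's inequality
\begin{equation}\label{agmon}
\|\varphi\|_\infty^2\le C\|\nabla\varphi\|_2\|A\varphi\|_2\qquad(\varphi\in D(A),\ N\le3).
\end{equation}
By \eqref{u0}, $\|u\|_2$ and the integrals of $\|\nabla u\|_2^2$ over unit intervals are bounded. We have $Su=0$ in (I), $\|Su\|_\infty^2\le C\|u\|_2\|Au\|_2$ in (II), and $\|Su\|_\infty\le C_\varepsilon\|u\|_2$ in (IV). In these cases $\|\nabla u\|_2^6$ in \eqref{u1} can therefore be replaced by $(1+\|\nabla u\|_2^2)\|\nabla u\|_2^2$, and the uniform Gronwall lemma applies.
\end{proof}

We next construct the weight. By \cite[Lemma 4.2]{MS} there is $k_0=k_0(\Omega)>0$ such that
\begin{equation}\label{MS}
\partial_\nu|\nabla\varphi|^2\le k_0|\nabla\varphi|^2\quad\hbox{on }\partial\Omega\qquad\hbox{if }\varphi\in C^2(\bar\Omega),\ \partial_\nu\varphi=0 .
\end{equation}
The following lemma uses the Bakry--\'Emery calculus (\cite{BGL}) after a conformal change of metric which makes the boundary convex, as in \cite{FYW}. We include the proof because we need constants that depend on $N$ only.

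\begin{lemma}\label{kernel}
Let $K\ge1$ and $\gamma:=\frac1{16eN}$. There are $\omega\in C^\infty(\bar\Omega)$ with $1\le\omega\le1+\frac1K$ and $\tau_0=\tau_0(\Omega,K)>0$ with the following property. Let $g=g(\cdot,\tau)$ be the Neumann heat kernel of $\mathcal L:=\nabla\cdot(\omega\nabla)$ with pole $x_0\in\bar\Omega$, and let $0<\tau\le\tau_0$. Then
\begin{equation}\label{LSI}
\io\varphi\ln\Big(\frac\varphi{\io\varphi g}\Big)\,g\le4\tau\io\frac{|\nabla\varphi|^2}\varphi\,g
\end{equation}
for all positive $\varphi\in C^2(\bar\Omega)$ with $\partial_\nu\varphi=0$, and
\begin{equation}\label{mom}
\io e^{\gamma\tau|\nabla\ln g|^2}g\le2,\qquad\io|x-x_0|^2g\le128N\tau .
\end{equation}
\end{lemma}

\begin{proof}
Take $0\le d\in C^\infty(\bar\Omega)$ with $d=0$ and $\partial_\nu d=-1$ on $\partial\Omega$, and let $\omega:=1+\frac1K(1-e^{-Kk_0d})$. Put $\Gamma(h,\tilde h):=\omega\nabla h\cdot\nabla\tilde h$ and $\Gamma(h):=\Gamma(h,h)$. On $\partial\Omega$ we have $\omega=1$ and $\partial_\nu\omega=-k_0$. Hence \eqref{MS} gives $\partial_\nu\Gamma(h)\le0$ whenever $\partial_\nu h=0$.

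The operator $\mathcal L$ differs from the Laplacian of the metric $\omega^{-1}dx^2$ by a smooth vector field. Bochner's formula therefore provides $k_1=k_1(\Omega,K)>0$ such that
\[
\Gamma_2(h):=\tfrac12\mathcal L\Gamma(h)-\Gamma(h,\mathcal Lh)\ge\tfrac1{2N}(\mathcal Lh)^2-k_1\Gamma(h).
\]
Define $\tau_0$ by $e^{2k_1\tau_0}=2$. If $v>0$ solves $v_s=\mathcal Lv$ with $\partial_\nu v=0$, and if $h:=\ln v$ and $Z:=\Gamma(h)$, then $Z_s=\mathcal LZ+2\Gamma(h,Z)-2\Gamma_2(h)$. Thus for $q\in\mathbb N$
\begin{equation}\label{vZ}
(\partial_s-\mathcal L)(vZ^q)=-v\big(2qZ^{q-1}\Gamma_2(h)+q(q-1)Z^{q-2}\Gamma(Z)\big),\qquad\partial_\nu(vZ^q)\le0 .
\end{equation}

Let $P_s$ be the Neumann semigroup of $\mathcal L$, and take $v=P_s\varphi$. By \eqref{vZ} with $q=1$ and comparison, $vZ\le2P_s(\Gamma(\varphi)/\varphi)$ for $s\le\tau_0$. Since $(\partial_s-\mathcal L)(v\ln v)=-vZ$, we get
\[
P_\tau(\varphi\ln\varphi)-P_\tau\varphi\,\ln P_\tau\varphi=\int_0^\tau P_{\tau-s}\big(vZ(s)\big)ds\le2\tau P_\tau\Big(\frac{\Gamma(\varphi)}\varphi\Big).
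\]
Evaluating at $x_0$ and using $\omega\le2$ gives \eqref{LSI}.

Now take $v=g$, so that $\io g=1$, and put $I_q:=\io gZ^q$. For $q\ge2$, integration by parts gives $I_{q+1}=-\io g\,(Z^q\mathcal Lh+qZ^{q-1}\Gamma(Z,h))$. By the Cauchy--Schwarz inequality,
\[
I_{q+1}\le2\io gZ^{q-1}(\mathcal Lh)^2+2q^2\io gZ^{q-2}\Gamma(Z).
\]
As $q(q-1)\ge q^2/N$, we infer from \eqref{vZ} that
\[
I_q'\le-\tfrac1{2N}I_{q+1}+2qk_1I_q\le-\tfrac1{2N}I_q^{1+1/q}+2qk_1I_q .
\]
Hence $I_q^{1/q}\le4Nq/\tau$ for $\tau\le\tau_0$. Since $I_1\le I_2^{1/2}$, we have $I_q\le(8Nq/\tau)^q$ for all $q\ge1$. Summing the exponential series with $q^q\le e^qq!$ gives the first bound in \eqref{mom}.

Finally, $m(\tau):=\io|x-x_0|^2g$ satisfies $m(0+)=0$ and $m'=-2\io\omega(x-x_0)\cdot\nabla g\le4(mI_1)^{1/2}$. This yields the second bound.
\end{proof}

\section{Global boundedness of solutions}

Let $K\ge2$ be a large number, to be fixed in \eqref{K} in dependence on $N$ alone. We assume \eqref{f} with $\mu_N:=K^2$, and take $\omega$ and $\tau_0$ from Lemma \ref{kernel}. The fluid equation is not used before Section 3.3.

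\subsection{Weighted estimates}

In this subsection $C$, $C_1$, $C_2$, $B$, $K_0$ and $\delta$ denote positive constants which depend only on $N$, and in particular not on $K$. We put
\[
p:=N,\qquad z:=|\nabla w|^2,\qquad\beta:=\frac1{1+\chi},\qquad y:=z+\beta n,\qquad V:=n-u\cdot\nabla w,
\]
so that $c_t=\Delta c-Vc$ and $w_t=\Delta w-z+V$.

On a compact subinterval of $(0,T_{\max})$, let $G(x,t)$ and $\lambda(t)$ be smooth positive functions with
\begin{equation}\label{G}
G_t+\mathcal LG=0,\qquad\partial_\nu G=0,\qquad\io G=1,\qquad|\lambda'|\le\lambda^2 .
\end{equation}
We write
\[
a:=|\nabla\ln G|^2,\qquad[\varphi]:=\io\varphi\,cG,\qquad H:=[1],\qquad\av\varphi:=\frac{[\varphi]}H,\qquad X:=1+\frac y\lambda .
\]
For every $\varphi\in C^{2,1}$, integration by parts gives
\begin{equation}\label{id}
\frac d{dt}\io\varphi G=\io(\varphi_t-\Delta\varphi)G+\int_{\partial\Omega}G\,\partial_\nu\varphi+\io(\omega-1)\nabla\varphi\cdot\nabla G .
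\end{equation}

\begin{lemma}\label{L31}
There are $K_0$ and $C_1$ such that, if $K\ge K_0$,
\begin{equation}\label{main}
\frac d{dt}[X^p]+\lambda[X^p]+\frac{K^2}\lambda[n^2]\le C_1\lambda\big[1+(a/\lambda)^{p+1}\big]+b\,[X^p].
\end{equation}
Here $b(t):=C_*(1+\|u(\cdot,t)\|_\infty^2)$ with some $C_*=C_*(\Omega,r,K)\ge K$.
\end{lemma}

\begin{proof}
Let $\mathcal M:=\partial_t-\Delta+2\nabla w\cdot\nabla$. Then
\[
\mathcal Mz=-2|D^2w|^2+2\nabla w\cdot\nabla V,\qquad
\mathcal Mn=\nabla\cdot\big((\chi+2)n\nabla w-nu\big)-2n\Delta w+f(n).
\]
Thus $v:=\lambda+y=\lambda X$ satisfies
\[
\mathcal Mv=-2|D^2w|^2+\nabla\cdot J-2(V+\beta n)\Delta w+\beta f(n)+\lambda',
\]
where $J:=(2V+(\chi+2)\beta n)\nabla w-\beta nu$. Note that $J\cdot\nu=0$ on $\partial\Omega$. Put $\Theta:=n+|u|\sqrt v$. Since $(\chi+2)\beta\le2$ and $\beta\mu\ge K^2$, we have
\[
|V|\le\Theta,\qquad|J|\le4\Theta\sqrt v,\qquad\beta f(n)+\lambda'\le(r_++\lambda)v-K^2n^2 .
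\]
We abbreviate
\[
\mathcal D:=[v^{p-2}|\nabla v|^2+v^{p-1}|D^2w|^2],\quad
\mathcal B:=[v^{p-1}\Theta^2+v^p(a+\lambda)],\quad
\mathcal E:=\mathcal D+[v^{p+1}+v^pa].
\]

We first show that $\mathcal D$ controls $[v^{p+1}]$ up to $\mathcal B$. From $\io\nabla\cdot(cGv^p\nabla w)=0$ and $\nabla c=-c\nabla w$ we get
\[
[v^pz]=[v^p\Delta w+pv^{p-1}\nabla v\cdot\nabla w+v^p\nabla w\cdot\nabla\ln G].
\]
Adding $[v^p(\beta n+\lambda)]$ and using $z,\lambda\le v$, we find $[v^{p+1}]\le C[v^{p+1}]^{1/2}(\mathcal D+\mathcal B)^{1/2}$. Therefore
\begin{equation}\label{coer}
\mathcal E\le C(\mathcal D+\mathcal B).
\end{equation}

Next we apply \eqref{id} to $\varphi=cv^p$, for which
\[
\varphi_t-\Delta\varphi=c\,\big(pv^{p-1}\mathcal Mv-p(p-1)v^{p-2}|\nabla v|^2-Vv^p\big).
\]
After an integration by parts in the term containing $J$, the Cauchy--Schwarz inequality yields
\begin{align*}
\big|[v^{p-1}\nabla\cdot J]\big|&\le C\big[\Theta\sqrt v\,\big(v^{p-2}|\nabla v|+v^{p-1}(\sqrt z+\sqrt a)\big)\big]\le C(\mathcal{BE})^{1/2},\\
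\big[v^{p-1}|V+\beta n||\Delta w|+|V|v^p\big]&\le C\big[\Theta(v^{p-1}|D^2w|+v^p)\big]\le C(\mathcal{BE})^{1/2},\\
\Big|\io(\omega-1)\nabla\varphi\cdot\nabla G\Big|&\le\big[(pv^{p-1}|\nabla v|+v^p\sqrt z)\sqrt a\big]\le C(\mathcal{BE})^{1/2}.
\end{align*}
By \eqref{MS} and the trace embedding $W^{1,1}(\Omega)\hookrightarrow L^1(\partial\Omega)$,
\[
\int_{\partial\Omega}G\,\partial_\nu\varphi\le pk_0\int_{\partial\Omega}cGv^p\le C_\Omega\big([v^p]^{1/2}\mathcal E^{1/2}+[v^p]\big).
\]
The dissipative terms contribute at most $-2\mathcal D$. Hence \eqref{coer} and Young's inequality give
\[
\frac d{dt}[v^p]+\delta[v^{p+1}]+pK^2[v^{p-1}n^2]\le C\mathcal B+(C_\Omega+pr_+)[v^p].
\]
Here $\mathcal B\le2[v^{p-1}n^2]+2\|u\|_\infty^2[v^p]+[v^p(a+\lambda)]$. Since $p\ge2$, for $K\ge K_0$ another use of Young's inequality leads to
\[
\frac d{dt}[v^p]+(p+1)\lambda[v^p]+K^2[v^{p-1}n^2]\le C_1[\lambda^{p+1}+a^{p+1}]+b\,[v^p].
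\]
Dividing by $\lambda^p$ and using $|\lambda'|\le\lambda^2$ and $v\ge\lambda$, we obtain \eqref{main}.
\end{proof}

We now normalize. As long as the weight is under control, the relative loss of $H$ turns out to be of order $\lambda/K$.

\begin{lemma}\label{L32}
Let $B:=16(C_1+1)$, $K\ge\max\{K_0,3B^2\}$ and $Y:=\av{X^p}$. Suppose that
\[
Y(t_1)\le2,\qquad\int_{t_1}^{t_2}b\le1,\qquad\av{a^{p+1}}\le\lambda^{p+1}\ \hbox{ on }[t_1,t_2].
\]
Then on $[t_1,t_2]$ we have $Y\le B$ and
\begin{equation}\label{loss}
-\frac{H'}H\le-\frac2KY'+\frac{4B}K\lambda+2b .
\end{equation}
\end{lemma}

\begin{proof}
Put $\mathcal N:=\frac{K^2}\lambda\av{n^2}$. We have $Y\ge1$, $\av z\le\lambda Y$, $\av a\le\lambda$ and $\av n\le(\mathcal N+\lambda)/K$. Thus \eqref{id} with $\varphi=c$ gives
\begin{equation}\label{H}
-\frac{H'}H\le\av n+\Big(\|u\|_\infty+\frac{\sqrt\lambda}K\Big)\sqrt{\lambda Y}\le\frac{\mathcal N+3\lambda Y}K+b .
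\end{equation}
By \eqref{main}, $Y'+\lambda Y+\mathcal N\le2C_1\lambda+bY-YH'/H$. As long as $Y\le B$, inserting \eqref{H} and using $K\ge3B^2$ yields
\begin{equation}\label{Y}
Y'+\tfrac12\mathcal N\le\lambda\big(\tfrac B8-Y\big)+2bY .
\end{equation}
In particular $Y'\le2bY$ whenever $B/8\le Y\le B$. Since $Y(t_1)\le B/8$, it follows that $Y\le e^2B/8<B$ on all of $[t_1,t_2]$. Now \eqref{Y} gives $\mathcal N\le-2Y'+\frac B4\lambda+4Bb$, and \eqref{loss} follows from \eqref{H}.
\end{proof}

The hypothesis on $a$ will be verified by means of the R\'enyi entropy.

\begin{lemma}\label{L33}
Let $G(\cdot,t)=g(\cdot,\tau)$ with $\tau=T-t\in(0,\tau_0]$ for some $T$, and let $K\ge32/\gamma$. Put $H_2:=\io c^2G$ and $R:=\ln(H_2/H^2)\ge0$. Then there is $C_2\ge1$ such that
\begin{equation}\label{a}
\av{a^{p+1}}^{\frac1{p+1}}\le C_2\frac{1+R}\tau,
\end{equation}
and we have
\begin{equation}\label{R}
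R'\le-\frac{R-1}{32\tau}+b-2\frac{H'}H .
\end{equation}
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality and \eqref{mom}, $\av{e^{(\gamma\tau a-R)/2}}\le\sqrt2$. Hence $\av{(\gamma\tau a-R)_+^{p+1}}\le C$, which implies \eqref{a}.

Write $\av\varphi_2:=H_2^{-1}\io\varphi\,c^2G$ and $E:=\av{\ln(c^2/H_2)}_2$. Jensen's inequality and \eqref{mom} give
\[
-\frac E2\le\ln\av{H_2^{1/2}/c}_2=-\frac R2,\qquad
\gamma\tau\av a_2-E\le\ln\av{e^{\gamma\tau a}H_2/c^2}_2\le\ln2 .
\]
Moreover, \eqref{LSI} with $\varphi=c^2$ says that $E\le16\tau\av z_2$. Applying \eqref{id} to $\varphi=c^2$ and using $n\ge0$, we conclude that
\begin{align*}
\frac{H_2'}{H_2}&\le-2\av z_2+2\|u\|_\infty\av z_2^{1/2}+\frac1K\av{z+a}_2\le-\av z_2+\frac1K\av a_2+b\\
&\le-\frac E{16\tau}+\frac{E+1}{32\tau}+b\le-\frac{R-1}{32\tau}+b .
\end{align*}
This is \eqref{R}.
\end{proof}

\subsection{A Harnack inequality for the signal}

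We now fix
\begin{equation}\label{K}
\Lambda:=32C_2,\qquad K:=\max\{K_0,\ 3B^2,\ 32/\gamma,\ 64B\Lambda\}.
\end{equation}
Both numbers depend on $N$ only. The next estimate is the core of the paper.

\begin{proposition}\label{P}
For all $\ell,M>0$ there is $C=C(\Omega,\chi,r,\ell,M)$ with the following property. If $[t_*-\ell,t_*]\subset(0,T_{\max})$ and $\int_{t_*-\ell}^{t_*}\|u\|_\infty^4\le M$, then
\[
\max_{\bar\Omega}c(\cdot,t_*)\le C\min_{\bar\Omega}c(\cdot,t_*),\qquad\|n(\cdot,t_*)\|_N+\|\nabla w(\cdot,t_*)\|_{2N}\le C .
\]
\end{proposition}

\begin{proof}
In this proof $C$ may depend on $\Omega,\chi,r,\ell$ and $M$. Since $\int_{t_*-\ell}^{t_*}b\le C_*(\ell+\sqrt{\ell M})$, we may decrease $\ell$ so that this integral is at most $1$ and $\ell\le\tau_0$. Let $t_1:=t_*-\ell/2$.

{\it Step 1: the constant weight.} Take $G\equiv1/|\Omega|$ and $\lambda(t)=(t-t_*+\ell)^{-1}$. Then $a=0$, and $Y(t)\to1$ as $t\searrow t_*-\ell$. Lemma \ref{L32} gives $Y\le B$, so that
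\begin{equation}\label{s1}
\io c\,y^p\le B\Big(\frac2\ell\Big)^p\io c\qquad\hbox{on }[t_1,t_*].
\end{equation}
We have $|\nabla c^{1/(2p)}|^{2p}\le cz^p$ and $2p=2N$. Morrey's inequality therefore yields
\begin{equation}\label{morrey}
\big\|c^{1/(2p)}\big\|_{C^{1/2}(\bar\Omega)}^{2p}\le C\io c\qquad\hbox{on }[t_1,t_*].
\end{equation}

{\it Step 2: a concentrating weight.} Let $x_0\in\bar\Omega$ and $\eta\in(0,\ell/2]$. For $t\in[t_1,t_*]$ put $\tau:=t_*+\eta-t$ and $G(\cdot,t):=g(\cdot,\tau)$, with pole $x_0$. At time $t_1$ we have $\tau=\tau_1\in[\ell/2,\ell]$, so that $C^{-1}\le G\le C$. By \eqref{s1} and \eqref{morrey},
\begin{equation}\label{start}
H(t_1)\ge C^{-1}\|c(\cdot,t_1)\|_\infty,\qquad R(t_1)\le C,\qquad\av{y^p}(t_1)\le C .
\end{equation}
We choose
\[
\lambda(t):=\frac\Lambda\tau\Big(1+L\Big(\frac\tau{\tau_1}\Big)^{1/64}\Big),
\]
where $L$ is so large that $R(t_1)\le L$ and $Y(t_1)\le2$. By \eqref{start} and $\lambda(t_1)\ge L/\ell$, this is possible with some $L\le C$ independent of $x_0$ and $\eta$. Since $0\le\lambda'\le\lambda/\tau\le\lambda^2$, condition \eqref{G} holds.

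We claim that
\begin{equation}\label{boot}
C_2(1+R)<\tau\lambda\qquad\hbox{on }[t_1,t_*].
\end{equation}
This is true at $t_1$. Suppose that equality first occurs at $t_2\le t_*$. By \eqref{a}, Lemma \ref{L32} applies on $[t_1,t_2]$. There $Q:=R+4Y/K$ satisfies $R\le Q\le R+1$. By \eqref{R} and \eqref{loss},
\[
Q'\le-\frac{Q-2}{32\tau}+\frac{8B}K\lambda+5b .
\]
We multiply by $\tau^{-1/32}$ and integrate, noting that $\int_{t_1}^t\tau^{-1/32}\lambda\le64\,\tau(t)^{31/32}\lambda(t)$. In view of \eqref{K}, this gives
\[
1+R\le8+L\Big(\frac\tau{\tau_1}\Big)^{1/32}+\frac{512B}K\tau\lambda\le\Big(\frac8\Lambda+\frac8\Lambda\Big)\tau\lambda=\frac{\tau\lambda}{2C_2}
\]
on $[t_1,t_2]$. This contradicts the choice of $t_2$ and proves \eqref{boot}.

Hence \eqref{loss} holds on $[t_1,t_*]$. Integrating it and using $4B\Lambda/K\le\frac1{16}$, we obtain
\[
\ln\frac{H(t_1)}{H(t_*)}\le3+\frac1{16}\Big(\ln\frac\ell\eta+64L\Big).
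\]
As $\|c\|_\infty$ is nonincreasing, \eqref{start} now shows that
\begin{equation}\label{low}
H(t_*)\ge C^{-1}\eta^{1/16}\|c(\cdot,t_*)\|_\infty .
\end{equation}

{\it Step 3: conclusion.} By \eqref{morrey},
\[
c(x,t_*)\le Cc(x_0,t_*)+C|x-x_0|^p\|c(\cdot,t_*)\|_\infty\qquad(x\in\Omega).
\]
We integrate this against $g(\cdot,\eta)$. Since $p\ge2$, \eqref{mom} and \eqref{low} give
\[
Cc(x_0,t_*)\ge\big(C^{-1}\eta^{1/16}-C\eta\big)\|c(\cdot,t_*)\|_\infty .
\]
The constants do not depend on $\eta$ or $x_0$. Fixing a sufficiently small $\eta$ proves the Harnack inequality. Together with \eqref{s1} it implies $\io y^p(\cdot,t_*)\le C$, which is the second assertion.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

The bound for $\nabla w$ in $L^{2N}(\Omega)$ is subcritical, so linear theory now gives higher regularity.

\begin{lemma}\label{reg}
Let $[t_*-\ell,t_*]\subset(0,T_{\max})$ and
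\[
\sup_{(t_*-\ell,t_*)}\|\nabla u\|_2^2+\int_{t_*-\ell}^{t_*}\|Au\|_2^2\le M .
\]
Then $n$, $w-\overline w(t_*)$ and $u$ are bounded in $C^{2+\vartheta,1+\vartheta/2}(\bar\Omega\times[t_*-\frac\ell2,t_*])$. The exponent $\vartheta>0$ and the bound depend only on $\Omega,\chi,f,\phi,\ell$ and $M$.
\end{lemma}

\begin{proof}
Each of the finitely many steps below shortens the time interval slightly from the left.

By \eqref{agmon} we have $\int\|u\|_\infty^4\le C$. Proposition \ref{P} thus bounds $\|n\|_N$, $\|\nabla w\|_{2N}$ and the spatial oscillation of $w$. Since $\overline w\,'=\overline n-\overline z$, the function $w-\overline w(t_*)$ is bounded as well.

The field $U:=u-\chi\nabla w$ is bounded in $L^{2N}(\Omega)$, because $N\le3$ whenever the fluid is present. We have $U\cdot\nu=0$ and $n_t\le\Delta n-\nabla\cdot(nU)+r_+n$. By the $L^p$--$L^q$ estimates for the Neumann heat semigroup (\cite[Lemma 1.3]{Wagg}),
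\[
\|e^{s\Delta}\nabla\cdot(nU)\|_{\tilde q}\le Cs^{-\frac34-\frac N2(\frac1q-\frac1{\tilde q})}\|n\|_q\qquad(N\le q\le\tilde q\le\infty,\ 0<s\le\ell).
\]
The variation-of-constants formula thus turns a bound for $n$ in $L^q$ into one in $L^{\tilde q}$ whenever $\frac1q-\frac1{\tilde q}<\frac1{2N}$. Passing through the exponents $N,\frac{3N}2,4N,\infty$ shows that $n$ is bounded.

Next, $\|(Su\cdot\nabla)u\|_2\le\|Su\|_6\|\nabla u\|_3\le C\|A^{3/4}u\|_2$. The smoothing of the Stokes semigroup then bounds $u$, and hence $Su$, in $C^{\vartheta}_t(D(A^{7/8}))$ for some $\vartheta>0$. In particular both are H\"older continuous. The function $\tilde c:=e^{\overline w(t_*)}c$ lies between two positive constants and solves a linear equation with bounded coefficients. Maximal $L^q$ regularity (\cite{LSU,GS}) gives H\"older bounds for $\nabla\tilde c$ and $\nabla u$. So $U$ is bounded, and $n$ is H\"older continuous (\cite{LSU}). Schauder estimates (\cite{LSU,Sol}), applied to $\tilde c$, $u$ and finally $n$, complete the proof.
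\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{fluid}, Lemma \ref{reg} applies with one and the same $M$ to all intervals of a fixed small length in $(0,T_{\max})$. So \eqref{ext} forces $T_{\max}=\infty$. Taking $\ell=\frac12$ then gives \eqref{bound} and the H\"older bounds. In case (III) there is no condition on $u$, so the constants do not involve the data.
\end{proof}

The same proof gives global classical solutions in setting (IV) for each fixed $\varepsilon$.

\section{Asymptotic profile of solutions}

From now on $f(n)=rn-\mu n^2$. We write
\[
m:=\overline n,\qquad\rho:=\frac nm-1,\qquad\sigma:=m\,\overline{\rho^2}=\frac{\overline{(n-m)^2}}m,\qquad\mathcal F:=\ln m+\mu\overline w-rt .
\]
Integrating the first two equations of \eqref{w} gives
\begin{equation}\label{m}
(\ln m)'=r-\mu m-\mu\sigma,\qquad\mathcal F'=-\mu\big(\sigma+\overline{|\nabla w|^2}\big).
\end{equation}
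Thus $\mathcal F$ is always nonincreasing. The point is to bound it from below.

\begin{lemma}\label{lyap}
Let $\mu\ge1+\chi$, $\theta:=\frac{2\mu}\chi-1>0$ and $\xi:=\ln n+\mu w-rt$. Every classical solution of \eqref{w} with $n>0$ satisfies
\begin{equation}\label{ly}
\frac d{dt}\io e^{-\theta\xi}=-\theta\io e^{-\theta\xi}\Big((\theta+1)|\nabla\xi|^2+\mu(\mu-1-\chi)|\nabla w|^2\Big)\le0 .
\end{equation}
If the solution exists for all $t\ge T$, then
\begin{equation}\label{diss}
\mu\int_T^\infty\big(\sigma+\overline{|\nabla w|^2}\big)dt\le\mathcal F(T)+\frac1\theta\ln\overline{e^{-\theta\xi(\cdot,T)}} .
\end{equation}
\end{lemma}

\begin{proof}
The function $\psi:=\ln n$ solves
\begin{equation}\label{psi}
\psi_t+u\cdot\nabla\psi=\Delta\psi+\chi\Delta w+|\nabla\psi|^2+\chi\nabla\psi\cdot\nabla w+r-\mu n .
\end{equation}
In the equation for $\xi$ the zero-order terms cancel. Substituting $\nabla\psi=\nabla\xi-\mu\nabla w$, we get
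\[
\xi_t+u\cdot\nabla\xi=\Delta\xi+|\nabla\xi|^2+\chi\big(\Delta w-\theta\nabla\xi\cdot\nabla w\big)+\mu(\mu-1-\chi)|\nabla w|^2 .
\]
We multiply by $-\theta e^{-\theta\xi}$ and integrate. The transport term drops out, and so does $e^{-\theta\xi}(\Delta w-\theta\nabla\xi\cdot\nabla w)=\nabla\cdot(e^{-\theta\xi}\nabla w)$. This gives \eqref{ly}. Two applications of Jensen's inequality then show that
\[
\mathcal F(t)\ge\overline\xi(t)\ge-\frac1\theta\ln\overline{e^{-\theta\xi(\cdot,t)}}\ge-\frac1\theta\ln\overline{e^{-\theta\xi(\cdot,T)}},
\]
and \eqref{diss} follows from \eqref{m}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
{\it Step 1: convergence.} Since $m$ is bounded, \eqref{diss} and \eqref{u0} imply
\[
\int_T^\infty\big(\|n-m\|_2^2+\|\nabla w\|_2^2+\|u\|_2^2\big)dt<\infty .
\]
By uniform H\"older continuity, $\|n-m\|_\infty+\|\nabla w\|_\infty+\|u\|_\infty\to0$. Hence $\sigma\le2\|n-m\|_\infty\to0$, and ODE comparison in \eqref{m} gives $m\to r_+/\mu$.

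{\it Step 2: the rate.} The function $\rho$ has mean zero and satisfies
\begin{equation}\label{rho}
\rho_t+u\cdot\nabla\rho=\Delta\rho+\chi\nabla\cdot\big((1+\rho)\nabla w\big)+\mu(1+\rho)(\sigma-m\rho).
\end{equation}
We test \eqref{rho} by $\rho$ and the equation for $w$ by $-\Delta w$. Since $1+\rho>0$, this yields
\begin{align*}
\frac12\frac d{dt}\|\rho\|_2^2+\|\nabla\rho\|_2^2&\le-\chi\io\nabla\rho\cdot\nabla w+\chi\|\nabla w\|_\infty\|\rho\|_2\|\nabla\rho\|_2+\mu\sigma\|\rho\|_2^2,\\
\frac12\frac d{dt}\|\nabla w\|_2^2+\|\Delta w\|_2^2&\le m\io\nabla\rho\cdot\nabla w+(\|\nabla w\|_\infty+\|u\|_\infty)\|\nabla w\|_2\|\Delta w\|_2 .
\end{align*}
Let $\lambda_1$ be the first nonzero Neumann eigenvalue of $-\Delta$, so that $\lambda_1\|\rho\|_2^2\le\|\nabla\rho\|_2^2$ and $\lambda_1\|\nabla w\|_2^2\le\|\Delta w\|_2^2$. Put $k:=\chi\mu/r$ if $r>0$, and $k:=\chi^2/\lambda_1$ if $r\le0$. In both cases Step 1 gives
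\[
|km-\chi|\,\|\nabla\rho\|_2\|\nabla w\|_2\le\big(\tfrac12+o(1)\big)\big(\|\nabla\rho\|_2^2+k\|\Delta w\|_2^2\big)\qquad\hbox{as }t\to\infty .
\]
It follows that $\|\rho\|_2^2+k\|\nabla w\|_2^2$ decays exponentially. By \eqref{u0}, so does $\|u\|_2$.

As $m\rho=n-m$ is bounded, \eqref{rho} is a linear equation with bounded coefficients for the positive function $1+\rho$, whose mean is $1$. Linear theory (\cite{LSU}) thus bounds $\rho$ in a H\"older norm for $t\ge T+1$. Interpolation between the $L^2$ and H\"older norms proves \eqref{hom}.

{\it Step 3: the profile.} We allow $\delta$ to decrease. By \eqref{m} and \eqref{hom}, $\mathcal F$ converges exponentially to a finite limit $\mathcal F_\infty$, and $w-\overline w=O(e^{-\delta t})$. Therefore
\begin{equation}\label{prof}
n=m\big(1+O(e^{-\delta t})\big),\qquad c^\mu=m\,e^{-rt-\mathcal F_\infty}\big(1+O(e^{-\delta t})\big).
\end{equation}
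Moreover, $(1/m)'=-r/m+\mu+O(e^{-\delta t})$. If $r>0$, this gives $m=r/\mu+O(e^{-\delta t})$. If $r=0$, it gives $1/m=\mu t+O(1)$. If $r<0$, then $m\le Ce^{rt}$, so that $(\ln m-rt)'=-\mu m(1+\overline{\rho^2})=O(e^{rt})$ and $me^{-rt}$ converges exponentially to some $n_\infty>0$. Inserting these expansions in \eqref{prof} completes the proof.
\end{proof}

\section{The three-dimensional Navier--Stokes case}

We use a solution concept of the type employed in \cite{W16,LL2}.

\begin{definition}\label{def}
A triple $(n,c,u)$ with $n,c>0$ a.e.\ is a {\em global generalized solution} of \eqref{sys}, \eqref{bc} if the following conditions hold for every $T>0$.

(i) We have $n\in L^2(\Omega\times(0,T))$, $c\in L^\infty(\Omega\times(0,T))$ and $u\in L^\infty(0,T;L^2_\sigma)\cap L^2(0,T;W^{1,2}_0)$. The functions $\psi=\ln n$ and $w=-\ln c$ belong to $L^2(0,T;W^{1,2}(\Omega))$.

(ii) The initial-boundary value problems for $c$ and $u$ are satisfied in the usual weak sense.

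(iii) For a.e.\ $t>0$ we have $\io n(\cdot,t)\le\io n_0+\int_0^t\io(rn-\mu n^2)$, and for all nonnegative $\varphi\in C_c^\infty(\bar\Omega\times[0,\infty))$
\begin{align}
-\int_0^\infty\!\!\io\psi\varphi_t-\io\varphi(\cdot,0)\ln n_0\ge{}&\int_0^\infty\!\!\io\big(|\nabla\psi|^2+(\chi\nabla w-u)\cdot\nabla\psi+r-\mu n\big)\varphi\nonumber\\
&-\int_0^\infty\!\!\io(\nabla\psi+\chi\nabla w)\cdot\nabla\varphi .\label{super}
\end{align}
\end{definition}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $(n_\varepsilon,c_\varepsilon,u_\varepsilon)$ be the global classical solutions in setting (IV). Below, constants do not depend on $\varepsilon$, and we pass to subsequences without relabeling.

{\it Step 1: uniform estimates.} Since $n_0>0$, we may use \eqref{diss} with $T=0$. With $y_\varepsilon:=\|\nabla u_\varepsilon\|_2^2$, Lemma \ref{fluid} then gives
\begin{equation}\label{unif}
\sup_{t>0}\big(\|n_\varepsilon\|_1+\|u_\varepsilon\|_2\big)+\int_0^\infty\big(y_\varepsilon+\Phi_\varepsilon+\|\nabla w_\varepsilon\|_2^2\big)dt\le C .
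\end{equation}
Also $-\ln\|c_0\|_\infty\le\overline w_\varepsilon\le C(1+t)$. By \eqref{psi},
\[
\frac d{dt}\io\psi_\varepsilon\ge\frac12\|\nabla\psi_\varepsilon\|_2^2-\frac{\chi^2}2\|\nabla w_\varepsilon\|_2^2-C,\qquad\hbox{while}\qquad\io\psi_\varepsilon\le\io n_\varepsilon\le C .
\]
Hence, for each $T$, the mean $\overline\psi_\varepsilon$ is bounded on $(0,T)$, and $\psi_\varepsilon$ and $w_\varepsilon$ are bounded in $L^2(0,T;W^{1,2}(\Omega))$. Moreover $n_\varepsilon$ is bounded in $L^2(\Omega\times(0,T))$, and $u_\varepsilon$ in $L^{10/3}(\Omega\times(0,T))$.

{\it Step 2: regular times.} By \eqref{u1}, the derivative of $(1+y_\varepsilon)^{-2}\in(0,1]$ is at least $-C(1+\Phi_\varepsilon)$. So these functions have uniformly bounded variation on bounded intervals. By Helly's theorem we may assume that $y_\varepsilon(t)\to y(t)\in[0,\infty]$ and $\int_0^t(y_\varepsilon+\Phi_\varepsilon)\to I(t)$ for every $t\ge0$. By \eqref{unif}, $I$ is bounded and nondecreasing, and $y<\infty$ a.e.\ by Fatou's lemma.

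Let $\mathcal R$ be the open set of those $t>0$ near which the $y_\varepsilon$ are uniformly bounded. If $y(t_0)<\infty$, then \eqref{u1} and \eqref{unif} give $y_\varepsilon(t)\le C(t_0)+C\int_{t_0}^ty_\varepsilon^3$. Hence $(t_0,t_0+\ell)\subset\mathcal R$ for some $\ell>0$. Such a $t_0$ either lies in $\mathcal R$ or is the left endpoint of one of its countably many components. Thus $\mathcal R$ has full measure, and it contains an interval $(0,\ell)$.

Given $\eta>0$, choose $T_0$ such that $I(t+2)-I(t)<\eta$ for all $t\ge T_0$. Fix such a $t$. For small $\varepsilon$ we have $\int_t^{t+2}(y_\varepsilon+\Phi_\varepsilon)<\eta$, so $y_\varepsilon<\eta$ somewhere in $(t,t+1)$. As long as $y_\varepsilon\le1$, \eqref{u1} gives $y_\varepsilon'\le C(y_\varepsilon+\Phi_\varepsilon)$. If $(1+C)\eta<1$, it follows that $y_\varepsilon\le1$ on $[t+1,t+2]$. Hence $(T_0+1,\infty)\subset\mathcal R$, and $\Sigma:=(0,\infty)\setminus\mathcal R$ is a compact null set.

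By \eqref{u1}, Lemma \ref{reg} and the Arzel\`a--Ascoli theorem, we may assume that
\[
(n_\varepsilon,w_\varepsilon,u_\varepsilon)\to(n,w,u)\qquad\hbox{in }C^{2,1}_{loc}(\bar\Omega\times\mathcal R).
\]
With $c=e^{-w}$ and a suitable pressure, the limit solves \eqref{sys} classically there. The bound for $\overline\psi_\varepsilon$ shows that $n(\cdot,t)\not\equiv0$ for each $t\in\mathcal R$, so $n>0$ by the strong maximum principle. For $t\ge T_0+3$ the bounds from Lemma \ref{reg} do not depend on $t$. Therefore Theorem \ref{T2} applies.

{\it Step 3: the equations across $\Sigma$.} Fix $T\in\mathcal R$. By Step 1 and convergence a.e., we have $n_\varepsilon\to n$ in $L^1(\Omega\times(0,T))$. Likewise $c_\varepsilon\to c$, $u_\varepsilon\to u$ and $(1+\varepsilon A)^{-1}u_\varepsilon\to u$ in $L^2(\Omega\times(0,T))$. The functions $\psi_\varepsilon$, $w_\varepsilon$, $c_\varepsilon$ and $u_\varepsilon$ converge weakly in $L^2(0,T;W^{1,2}(\Omega))$. This proves (i) and (ii) and, by Fatou's lemma, the mass inequality in (iii).

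To obtain \eqref{super} from \eqref{psi} by weak lower semicontinuity, it remains to show that $\nabla w_\varepsilon\to\nabla w$ strongly in $L^2(\Omega\times(0,T))$. By (ii), $c_t\in L^2(0,T;(W^{1,2}(\Omega))^*)$. We may thus test the equation for $c$ by $1/(c+\delta)$ with $\delta>0$, which gives
\[
\io\ln\frac{c(\cdot,T)+\delta}{c_0+\delta}=\int_0^T\!\!\io\frac{|\nabla c|^2}{(c+\delta)^2}-\int_0^T\!\!\io\frac{nc}{c+\delta}.
\]
Letting $\delta\searrow0$, we find
\[
\int_0^T\!\!\io|\nabla w|^2=\io\ln\frac{c(\cdot,T)}{c_0}+\int_0^T\!\!\io n .
\]
The approximate solutions satisfy the same identity, and its right-hand side converges as $\varepsilon\to0$. Hence the norms of $\nabla w_\varepsilon$ converge, so the convergence is strong. Since $T\in\mathcal R$ can be taken arbitrarily large, the proof is complete.
\end{proof}

\end{document}
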